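\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\usepackage{thm-restate}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{A short proof of the bound on $q$-tight $(k,\ell)$-stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph $G$ is $(k,\ell)$-stable if deleting any $k$ vertices lowers its independence number by at most $\ell$, and it is $q$-tight if in addition $\alpha(G)=\lfloor (n-k+1)/2\rfloor+\ell-q$. Liu, Song and Wang [J. Graph Theory, 110 (2025) 193--199] showed that such a graph has at most $k-3\ell-3+2^{3(\ell+2q+4)^2}$ vertices when $k\ge 3\ell+3$. Their proof rests on Lov\'asz's finite basis theorem for $\alpha$-critical graphs. We give a short proof that uses only Hall's theorem and lowers the exponent to $6(2\ell+2q+3)$. We then show that their bound holds for all $k\ge 2\ell+3$, which answers a question they raised.
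\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $V(G)$, $E(G)$ and $\alpha(G)$ for the vertex set, edge set and independence number of a graph $G$. For an independent set $A$, let $N(A)$ be the set of vertices with a neighbor in $A$, and let $N[A]:=A\cup N(A)$. Given integers $k>\ell\ge0$, the graph $G$ is \textit{$(k,\ell)$-stable} if $\alpha(G-S)\ge\alpha(G)-\ell$ whenever $S$ is a set of $k$ vertices. This notion comes from work of Dong and Wu~\cite{DW22} related to the Erd\H{o}s--Rogers function. They showed that stability limits the independence number to about half the number of vertices.

\begin{theorem}[\cite{DW22}]\label{thm:DW}
If $G$ is a $(k,\ell)$-stable graph on $n\ge k$ vertices, then
\[\alpha(G)\le \floor*{\frac{n-k+1}{2}}+\ell.\]
\end{theorem}

For an integer $q\ge0$, an $n$-vertex $(k,\ell)$-stable graph is \textit{$q$-tight} if its independence number is exactly $q$ less than this bound, and \textit{tight} if it is $0$-tight. Dong and Luo~\cite{DL24} proved that for $k\ge3$ a tight $(k,0)$-stable graph has at most $k+6$ vertices. Such a graph is in fact complete when $k\ge24$, by Liu, Song and Wang~\cite{LSW25}, and even when $k\ge5$, by Xu, Yang and Guan~\cite{XYG26}.

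Dong and Luo also asked whether arbitrarily large $(3,0)$-stable graphs can come within a constant of the bound in Theorem~\ref{thm:DW}. The main theorem of~\cite{LSW25} shows that they cannot.

\begin{theorem}[\cite{LSW25}]\label{thm:LSW}
Let $\ell,q\ge0$ and $k\ge3\ell+3$ be integers. If $G$ is a $q$-tight $(k,\ell)$-stable graph, then $|V(G)|\le k-3\ell-3+2^{3(\ell+2q+4)^2}$.
\end{theorem}

The proof in~\cite{LSW25} consists of an induction on $q$ followed by an induction on $\ell$, and it has two substantial inputs. The base case is the theorem of Dong and Luo, which depends on a classification of Sur\'anyi. The inductive step uses a quantitative form of Lov\'asz's finite basis theorem~\cite{Lov78,Lov19}: a connected $\alpha$-critical graph $G$ with minimum degree at least three and $d=|V(G)|-2\alpha(G)\ge2$ has at most $2^{3d^2}$ vertices. Doignon, Fiorini and Joret~\cite{DFJ09} found another proof of the finite basis theorem through Ramsey theory, but it gives a much larger bound.

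We prove the following stronger form of Theorem~\ref{thm:LSW} with neither input. The only outside result we use is Hall's theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $\ell,q\ge0$ and $k\ge3\ell+3$ be integers. If $G$ is a $q$-tight $(k,\ell)$-stable graph, then
\[|V(G)|\le k-3\ell-3+2^{6(2\ell+2q+3)}.\]
\end{restatable}

Theorem~\ref{thm:LSW} follows because
\[6(2\ell+2q+3)\le 12(\ell+2q+4)\le 3(\ell+2q+4)^2.\]
So does the sharper bound $k-3+2^{3(2q+3)^2}$ that is given in~\cite{LSW25} for $\ell=0$.

The idea is to fix a maximum independent set $I$ of an $\alpha$-critical subgraph and to find a few matchings such that every independent set is covered by one of them. The symmetric differences of these matchings contain only a few paths. Each vertex of $I$ of degree at least three turns out to be the only common vertex of three such paths, so $I$ is small.

Both steps have precedents. The two-way branching that produces the matchings is modeled on the algorithm of Kratsch and Wahlstr\"om~\cite{KW20} for the Digraph Pair Cut problem. Identifying a branch vertex by three paths through it resembles Bodwin's count of branching triples in distance preservers~\cite{Bod21}. A pigeonhole argument over three critical edges at a vertex also appears in~\cite{DFJ09}.

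A short additional argument handles smaller values of $k$.

\begin{restatable}{theorem}{widethm}\label{thm:wide}
Let $\ell,q\ge0$ and $k\ge2\ell+3$ be integers. If $G$ is a $q$-tight $(k,\ell)$-stable graph, then
\[|V(G)|\le k-2\ell-3+(\ell+1)2^{9(2q+3)}.\]
\end{restatable}

In this range, the arXiv version of~\cite{LSW25} gives a bound with exponent $6(k-2\ell+2q)^2$ and asks whether Theorem~\ref{thm:LSW} remains true for $k\le3\ell+2$. Since
\[\ell+(\ell+1)2^{9(2q+3)}\le 2^{2\ell+9(2q+3)}\le 2^{3(\ell+2q+4)^2},\]
Theorem~\ref{thm:wide} shows that it remains true for all $k\ge2\ell+3$. It fails for $k=2\ell+2$, because long odd cycles are tight $(2\ell+2,\ell)$-stable, as noted there.

Section~\ref{sec:prelim} contains three elementary observations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:wide} in Section~\ref{sec:wide}. Section~\ref{sec:remarks} records two consequences.

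\section{Preliminaries}\label{sec:prelim}

As in~\cite{DL24,LSW25}, we pass to a subgraph in which no edge can be spared. A graph $G$ is \textit{$\alpha$-critical} if deleting any edge increases its independence number. For each edge $e$ of such a graph, we fix a set $J_e$ of $\alpha(G)+1$ vertices that spans $e$ and no other edge. The \textit{deficiency} of a graph $G$ is $d(G):=|V(G)|-2\alpha(G)$. By definition, a $q$-tight $(k,\ell)$-stable graph $G$ satisfies
\begin{equation}\label{eq:def}
d(G)\le k-2\ell+2q.
\end{equation}

\begin{observation}\label{obs:reduce}
Let $G$ be a $q$-tight $(k,\ell)$-stable graph on $n\ge k$ vertices, and let $\ell<k'\le k$. Then $G$ has an $\alpha$-critical, $q$-tight $(k',\ell)$-stable subgraph $H$ on $n-k+k'$ vertices with $\alpha(H)=\alpha(G)$.
\end{observation}

\begin{proof}
We have $\alpha(G)\le\floor{(n-k+1)/2}+\ell\le n-k+\ell$, so at least $k-\ell$ vertices lie outside a given maximum independent set. Delete $k-k'$ of them. Then delete edges for as long as this is possible without changing the independence number. The resulting graph $H$ is $\alpha$-critical. It is $(k',\ell)$-stable because deleting edges destroys no independent set, and it is $q$-tight because $|V(H)|-k'=n-k$.
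\end{proof}

\begin{observation}\label{obs:nbhd}
In a $(k,\ell)$-stable graph $G$ with at least $k$ vertices, every independent set $A$ of size $\ell+1$ satisfies $|N[A]|>k$.
\end{observation}

\begin{proof}
Otherwise some set $S$ of $k$ vertices contains $N[A]$. Adding $A$ to a maximum independent set of $G-S$ gives an independent set of size at least $\alpha(G)+1$.
\end{proof}

For an independent set $I$, an \textit{$I$-matching} is a set of $|I|$ disjoint edges, each with an end in $I$. Hall's theorem says that an $I$-matching exists if and only if $|N(A)|\ge|A|$ for all $A\subseteq I$. The next fact goes back to Hajnal~\cite{Haj65}; see also~\cite{DW22,DL24}.

\begin{observation}\label{obs:hall}
If $G$ is $\alpha$-critical and has no isolated vertex, then $G$ has an $I$-matching for every independent set $I$.
\end{observation}

\begin{proof}
If not, choose a minimal $A\subseteq I$ with $|N(A)|<|A|$, a vertex $a\in A$, and an edge $e$ at $a$. By minimality and Hall's theorem, $A\setminus\{a\}$ can be matched into $N(A)$, and hence onto $N(A)$. The maximum independent set $J:=J_e\setminus\{a\}$ therefore has at most $|A|-1$ vertices in $N[A]$. But then $(J\setminus N[A])\cup A$ is a larger independent set.
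\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In the two lemmas below, $G$ is an $\alpha$-critical graph with no isolated vertex and with deficiency $d$, the set $I$ is a maximum independent set of $G$, and $T:=V(G)\setminus I$. Every $I$-matching leaves exactly $d$ vertices uncovered, all of them in $T$. In particular, $d\ge0$ by Observation~\ref{obs:hall}.

Given an $I$-matching $M$, define a digraph $D_M$ on $V(G)$ by directing the edges of $M$ from $I$ to $T$, directing all other edges between $I$ and $T$ from $T$ to $I$, and discarding the edges inside $T$. Directed paths and cycles of $D_M$ alternate between edges in $M$ and edges not in $M$. To \textit{switch} $M$ along such a path or cycle $P$ is to replace $M$ by the symmetric difference $M\triangle E(P)$.

\begin{lemma}\label{lem:family}
There is a family $\mathcal M$ of at most $2^d$ $I$-matchings such that every independent set of $G$ is covered by some member of $\mathcal M$.
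\end{lemma}

\begin{proof}
Consider an $I$-matching $M$ and a vertex $t$ that it leaves uncovered. Let $R$ be the set of vertices reachable from $t$ in $D_M$, including $t$. Then $M$ matches $R\cap I$ onto $(R\cap T)\setminus\{t\}$, and no edge joins $R\cap T$ to $I\setminus R$. The set $(I\setminus R)\cup(R\cap T)$ has $|I|+1$ vertices, so it spans an edge $xy$, and necessarily $x,y\in R\cap T$. Fix one such edge. Switching $M$ along a directed path from $t$ to $x$, possibly of length zero, gives an $I$-matching that leaves $x$ uncovered in place of $t$. The same holds for $y$. Call these two matchings the \textit{children} of $M$ at $t$.

Start with one $I$-matching, and let $t_1,\dots,t_d$ be its uncovered vertices. For $i=1,\dots,d$ in turn, replace each current matching by its two children at $t_i$. This yields a family $\mathcal M$ of at most $2^d$ matchings. An independent set $B$ cannot contain both ends of an edge $xy$, so at each step we can follow a child in which $t_i$ is replaced by a vertex outside $B$. After $d$ steps we reach a member of $\mathcal M$ whose uncovered vertices all lie outside $B$.
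\end{proof}

Only part (i) of the next lemma is needed for Theorem~\ref{thm:main}. Part (ii) is obtained along the way and is used in Section~\ref{sec:wide}.

\begin{lemma}\label{lem:count}
The following statements hold.
\begin{enumerate}[(i)]
\item At most $d^3 8^d$ vertices of $I$ have degree at least three.
\item The vertices of $I$ of degree at least two can be covered by at most $d\,4^d$ paths, each of which alternates between $T$ and $I$ and has both ends in $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mathcal M$ from Lemma~\ref{lem:family}. We first show that for each $v\in I$ and each edge $e$ at $v$, there is $M\in\mathcal M$ such that
\begin{equation}\label{eq:forced}
e\in M\quad\text{and}\quad v\text{ lies on no directed cycle of }D_M.
\end{equation}
Choose $M\in\mathcal M$ covering the independent set $J_e\setminus\{v\}$. As $v\in I$, it covers all of $J_e$. Any matching with $\alpha(G)$ edges that covers the $\alpha(G)+1$ vertices of $J_e$ has an edge inside $J_e$, and so contains $e$. Thus $e\in M$. Switching $M$ along a directed cycle through $v$ would remove $e$ without changing the set of covered vertices, which is impossible for the same reason. This proves~\eqref{eq:forced}.

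Next let $M,M'\in\mathcal M$. Each component of the graph formed by the edges of $M\triangle M'$ is a path or a cycle. It is directed one way in $D_M$ and the opposite way in $D_{M'}$. Since both matchings cover $I$, a path component has both ends in $T$, and its first vertex in $D_M$ is not covered by $M$. Hence $M\triangle M'$ has at most $d$ path components. If $M$ and $M'$ are given by~\eqref{eq:forced} for two distinct edges at $v\in I$, then $v$ lies in a component of $M\triangle M'$, and by~\eqref{eq:forced} this component is a path. There are at most $4^d$ pairs $(M,M')$, so (ii) follows.

Now let $v\in I$ have degree at least three. Let $M_1,M_2,M_3$ be given by~\eqref{eq:forced} for three distinct edges at $v$. For $i<j$, let $P_{ij}$ be the path component of $M_i\triangle M_j$ that contains $v$. We claim that $v$ is the only common vertex of $P_{12}$, $P_{13}$ and $P_{23}$.

Suppose that $u$ is another. Call an index $i\in\{1,2,3\}$ \textit{forward} if $D_{M_i}$ has a directed path from $v$ to $u$, and \textit{backward} if it has a directed path from $u$ to $v$. By~\eqref{eq:forced}, no index is both. Since $P_{ij}$ has opposite directions in $D_{M_i}$ and $D_{M_j}$, one of $i,j$ is forward and the other is backward. This cannot hold for all three pairs, and the claim follows.

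Thus $v$ is determined by $(M_1,M_2,M_3,P_{12},P_{13},P_{23})$. There are at most $(2^d)^3d^3$ such tuples, which proves (i).
\end{proof}

It remains to apply Lemma~\ref{lem:count}(i) to a stable graph.

\mainthm*

\begin{proof}
Let $n:=|V(G)|$ and $r:=2\ell+2q+3$. The stated bound exceeds $k$, so we may assume that $n\ge k$. Let $H$ be given by Observation~\ref{obs:reduce} with $k'=3\ell+3$, and let $I$ be a maximum independent set of $H$. By~\eqref{eq:def}, $d(H)\le r-\ell$.

At most $\ell$ vertices of $I$ have degree at most two in $H$. Indeed, a set $A$ of $\ell+1$ such vertices would have $|N[A]|\le3\ell+3$, contrary to Observation~\ref{obs:nbhd}. In particular, the set $Z\subseteq I$ of isolated vertices of $H$ has size at most $\ell$. The graph $H-Z$ is $\alpha$-critical, has $I\setminus Z$ as a maximum independent set, and has deficiency $d(H)+|Z|\le r$. Lemma~\ref{lem:count}(i) now gives $|I|\le\ell+r^38^r$. Using $r\le2^{r-1}$, we obtain
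\[n-(k-3\ell-3)=|V(H)|=2|I|+d(H)\le 2r^38^r+2r\le 2^{6r}.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:wide}}\label{sec:wide}

For smaller $k$, Observation~\ref{obs:nbhd} no longer bounds the number of vertices of degree two in $I$ directly. It does bound how many of them can occur consecutively along a path, and Lemma~\ref{lem:count}(ii) provides the paths.

\widethm*

\begin{proof}
Fix $q$, and let $r:=2q+3$ and $C:=2^{9r-2}$. Again we may assume that $|V(G)|\ge k$. It is enough to prove that $\alpha(G)\le(\ell+1)C$, since~\eqref{eq:def} then gives
\[|V(G)|=d(G)+2\alpha(G)\le k-2\ell-3+r+2(\ell+1)C\le k-2\ell-3+(\ell+1)2^{9r}.\]

We use induction on $\ell$. Let $H$ be given by Observation~\ref{obs:reduce} with $k'=2\ell+3$, and let $I$ be a maximum independent set of $H$. Then $|I|=\alpha(G)$ and $d(H)\le r$. By Observation~\ref{obs:nbhd}, at most $\ell$ vertices of $I$ have degree at most one in $H$. If $H$ has an isolated vertex $z$, then $\ell\ge1$, and $H-z$ is a $q$-tight $(2\ell+2,\ell-1)$-stable graph on at least $2\ell+2$ vertices. In this case induction gives $\alpha(G)=\alpha(H-z)+1\le\ell C+1\le(\ell+1)C$.

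Suppose then that $H$ has no isolated vertex. By Lemma~\ref{lem:count}(i), at most $F:=r^38^r$ vertices of $I$ have degree at least three. Let $P$ be one of the at most $r4^r$ paths from Lemma~\ref{lem:count}(ii), and list the vertices of $I\cap V(P)$ in their order along $P$. If $\ell+1$ consecutive vertices in this list had degree two in $H$, their closed neighborhood would consist of $2\ell+3$ vertices of $P$, contrary to Observation~\ref{obs:nbhd}. Hence $|I\cap V(P)|\le F+\ell(F+1)<(\ell+1)(F+1)$. Since $r4^r\le2^{3r-1}$ and $F+1\le2^{6r-2}$,
\[\alpha(G)=|I|\le\ell+r4^r(\ell+1)(F+1)\le\ell+(\ell+1)2^{9r-3}\le(\ell+1)C.\qedhere\]
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Lemma~\ref{lem:count} makes no stability assumption. It shows that an $\alpha$-critical graph with deficiency $d$ and minimum degree at least three, connected or not, has at most $d+2d^38^d$ vertices. This improves Lov\'asz's bound of $2^{3d^2}$, as asked for in~\cite{LSW25}. The exponential factor comes entirely from the number of matchings in Lemma~\ref{lem:family}. We do not know whether a bound polynomial in $d$ holds.

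For fixed $k$ and $\ell$ with $k\ge2\ell+3$, Theorems~\ref{thm:DW} and~\ref{thm:wide} imply that every $n$-vertex $(k,\ell)$-stable graph $G$ satisfies
\[\alpha(G)\le \frac n2-\frac{\log_2 n}{18}+O(1).\]
On the other side, Alon~\cite{Alo21} constructed $(k,\ell)$-stable graphs with independence number $n/2-o(n)$, and Dong and Wu~\cite{DW22} constructed $(3,0)$-stable graphs with independence number $n/2-O(\sqrt n)$. Liu, Song and Wang~\cite{LSW25} ask whether $n/2-\alpha(G)=\Omega(\sqrt n)$ whenever $k\ge3\ell+3$. Our argument does not settle this question.

\end{document}
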